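\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\theoremstyle{change}
\theoremheaderfont{\normalfont\bfseries}
\theorembodyfont{\normalfont\itshape}
\newtheorem{lemma}{Lemma.}[subsection]
\newtheorem{thm}[lemma]{Theorem.}
\newtheorem{prop}[lemma]{Proposition.}
\theorembodyfont{\normalfont}
\newtheorem{rem}[lemma]{Remark.}
\newtheorem{num}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{num}{\bfseries #1}}{\end{num}}
\newenvironment{proof}{\par\noindent\emph{Proof.}}{\hfill$\Box$\par\medskip}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}{}^2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\overline{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\vir}{^{\mathrm{vir}}}

\title{Characteristic numbers and the unpointed virtual class}
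\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graber, Kock and Pandharipande related descendant invariants of the projective
plane to the characteristic numbers of plane curves of genus $0$, $1$, and $2$.
A shorter proof of their formulas is given. All conditions are collected in one
class on the stack of unpointed stable maps, and the correction terms are read
off from the behaviour of this class at a node and at a branch point. No excess
intersection is evaluated, and no degenerate solutions are enumerated. The
argument also determines the two low degree terms left open in the original
statement, and supplies a monomial missing from each of the two double cover
potentials.
\end{abstract}

\section*{Introduction}

\paragraph{Virtual and enumerative characteristic numbers.}
The characteristic numbers count plane curves of given degree and genus subject
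to point, tangency, and flag conditions. Integrating the corresponding classes
against the virtual class of the stack of stable maps gives numbers which are
easier to compute, but to which degenerate maps contribute. The main result of
Graber--Kock--Pandharipande~\cite[Theorem~4.1.4]{GKP} determines the difference
in genus at most $2$. It is reproved here as Theorem~\ref{main}.

The proof in \cite{GKP}, the only earlier one we know of, puts a marked point at
each condition. A contracted elliptic tail then gives several solution loci,
according to which conditions it absorbs and where the marks lie. Some of these
are excess intersections, evaluated with the calculus of modified psi classes
and diagonal classes. Two tails give six combinatorial types, and the double
covers and reducible curves are counted configuration by configuration.

\paragraph{One class for all the conditions.}
We decompose the virtual class \emph{before} imposing any condition. The virtual
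potential is the integral of $e^\Phi$ for a single class $\Phi$ on the unpointed
stack. There is a class $y$ on $\P^2$ such that
\begin{center}
\emph{a branch point multiplies $e^\Phi$ by $e^{y}$, and a node multiplies it by
$e^{2y}$.}
\end{center}
This rule replaces all the case distinctions above. Tails, covers of a line, and
reducible curves take one push-forward each. Moreover, a single incidence
correspondence shows both that the main term is enumerative and that most cycles
can be discarded, so no inductive transversality argument is needed.

\paragraph{Earlier work.}
The list of contributing loci is that of \cite{GKP}. As there, it is found by a
dimension count, and the factor $-\frac1{24}$ comes from an obstruction bundle.
The divisor classes entering $\Phi$ go back to Diaz--Harris~\cite{DH}.
Vakil~\cite{V1,V2} used them on spaces of maps, observed that a node on a line
counts as two tangencies, and computed modulo enumeratively irrelevant cycles.
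Lemma~\ref{add} is close to the additivity of kappa classes in
Kabanov--Kimura~\cite{KK} and of branch divisors in
Fantechi--Pandharipande~\cite{FP}. The factor $e^{2y}$ is the one appearing in
the deformed metric of Kock~\cite{Kock}. The device of computing a virtual class
only on an open locus of curves with tails is taken from
Pandharipande~\cite[\S2.3]{P}.

\section{The potential of a cycle}

\subsection{Preliminaries}

\begin{para}{Set-up.}\label{setup}
The ground field is $\mathbb C$, Chow groups have rational coefficients, and
$d>0$. Write $\M_{g,k}(d)$ for the stack of $k$-pointed stable maps to $\P^2$ of
genus $g$ and degree $d$, and put
\[
M=\M_{g,0}(d),\qquad n=3d+g-1 .
\]
The hyperplane classes of $\P^2$ and of its dual $\Pd$, and their pull-backs,
are denoted $h$ and $\eta$. The flag variety is $\F\subset\P^2\times\Pd$. We use
the following standard facts \cite{BM,B,BF,GP}.
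\begin{itemize}
\item[(a)] The morphism $\M_{g,k+1}(d)\to\M_{g,k}(d)$ is the universal curve,
and flat pull-back along it preserves virtual classes. Gluing morphisms are
unramified.
\item[(b)] At $f\colon C\to\P^2$, the obstruction space $\Ob_f$ of $M$ is the
cokernel of $\operatorname{Ext}^1(\Omega_C,\OO_C)\to H^1(C,f^*T_{\P^2})$, and
the tangent space has dimension $n+\dim\Ob_f$.
\item[(c)] On a smooth open substack, $[M]\vir$ restricts to the Euler class of
the bundle $\Ob$.
\item[(d)] The Hodge bundle $\mathbb E$ on $\M_{1,1}$ has degree $\frac1{24}$.
\end{itemize}
\end{para}

\begin{para}{The two potentials.}
Let $N^{(g)}_d(a,b,c)$ be the number of irreducible plane curves of degree $d$
and geometric genus $g$ through $a$ general points, tangent to $b$ general
lines, and tangent to $\ell$ at $p$ for $c$ general flags $(p,\ell)$. It is
taken to be zero unless $a+b+2c=n$. Put
\[
G^{(g)}=\sum_{d>0}e^{ds}\sum_{a,b,c}
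\frac{u^a}{a!}\frac{v^b}{b!}\frac{w^c}{c!}\,N^{(g)}_d(a,b,c).
\]
On $\M_{g,a+b+c}(d)$, let $h_i$ and $\bar\psi_i$ be the pull-backs of $h$ and of
the cotangent line class from $\M_{g,1}(d)$, along the morphism retaining only
the $i$th mark. Assign $h_i^2$ to $a$ of the marks, $h_i^2+h_i\bar\psi_i$ to $b$
of them, and $h_i^2\bar\psi_i$ to the other $c$. The integral of the product
against the virtual class is $\tilde N^{(g)}_d(a,b,c)$. These numbers define
$\tilde G^{(g)}$ in the same way.
\end{para}

\begin{para}{The class $\Phi$.}
Let $\pi\colon C\to S$ be a family of nodal curves with a map to $\P^2$ of
degree $d$ on the fibres. Neither stability nor connectedness is required. With
$\omega=c_1(\omega_\pi)$, define operational classes on $S$ by
\[
\cI=\pi_*(h^2),\qquad \cT=\pi_*(h^2+h\omega),\qquad \cF=\pi_*(h^2\omega).
\]
They commute with each other and with base change. Put $x=sh+(u+v)h^2$ and
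$y=vh+wh^2$, and let
\[
\Phi=ds+u\cI+v\cT+w\cF=\pi_*(x+y\omega).
\]
For $S$ proper, the \emph{potential} of a cycle $Z$ on $S$ is
$\Gamma(Z)=\int_Ze^\Phi$.

Applying $\partial_s$ or $\partial_u$ to $\Gamma(Z)$ inserts $d$ or $\cI$ in the
integral. Since $e^{2y}=1+2vh+(2v^2+2w)h^2$, it follows that
\begin{equation}\label{LP}
\begin{aligned}
L&:=\partial_s+2v\,\partial_u &&\text{inserts }\ \pi_*(he^{2y}),\\
P&:=2v\,\partial_s+(2v^2+2w)\,\partial_u &&\text{inserts }\ \pi_*(e^{2y}).
\end{aligned}
\end{equation}
\end{para}

\begin{lemma}\label{virt}
The degree $d$ part of $\tilde G^{(g)}$ is $\Gamma([M]\vir)$.
\end{lemma}

\begin{proof}
Let $k=a+b+c$, and let $C^k$ be the $k$th fibre power of the universal curve
over $M$. The integrand defining $\tilde N^{(g)}_d(a,b,c)$ is pulled back from
$C^k$, with $\bar\psi_i$ coming from $\omega$ on the $i$th factor. Both
$\M_{g,k}(d)$ and $C^k$ are flat over $M$, and $\M_{g,k}(d)\to C^k$ is an
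isomorphism over the fibrewise dense locus of distinct smooth points. So by
\ref{setup}(a), the virtual class pushes forward to the flat pull-back of
$[M]\vir$. The integral is therefore $\int_{[M]\vir}\cI^a\cT^b\cF^c$.
\end{proof}

\subsection{Nodes and branch points}

\begin{lemma}\label{add}
Let $C$ and $C'$ be two families over $S$, with classes $\Phi$ and $\Phi'$.
\begin{itemize}
\item[(i)] If $C$ is obtained from $C'$ by gluing two disjoint sections into a
node with image $p\colon S\to\P^2$, then $\Phi=\Phi'+2p^*y$.
\item[(ii)] Let $S$ be integral, and let $\rho\colon C\to C'$ be a morphism over
$S\times\P^2$. Suppose its general fibre is a $k$-sheeted cover of smooth
connected curves, whose branch divisor is cut out by sections
$\sigma_1,\dots,\sigma_r$ of $C'\to S$. Then
$\Phi=k\Phi'+\sum\sigma_j^*y$ after capping with $[S]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The pull-back of $\omega$ to $C'$ is $\omega'$ plus the two sections.

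(ii) The nodes of the fibres have codimension at least $2$ in $C'$, so they may
be removed when comparing cycles of codimension $1$. Over the rest of $C'$, the
differential $d\rho$ is a section of a line bundle of class
$\omega-\rho^*\omega'$. The image of its zero divisor meets each fibre of $C'$
in a finite set. Hence every component of the push-forward of this divisor
dominates $S$, and the general fibre gives
\[
\rho_*(\omega\cap[C])=k\,\omega'\cap[C']+\textstyle\sum[\sigma_j].
\]
Now use $\rho_*[C]=k[C']$ and the projection formula.
\end{proof}

Since the classes commute, the identity in (ii) can be exponentiated. The case
$k=1$, $r=0$ shows that forgetting marks and stabilizing does not affect
$e^\Phi\cap[S]$, provided the general curve is smooth.

\section{Tangency conditions and enumerative significance}

\subsection{The shadow of a map}

\begin{para}{Conditions as sections.}
On the universal curve, push out the sheaf of first order relative principal
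parts of $\OO(1)$ along $\Omega_\pi\to\omega_\pi$. This gives a vector bundle
\[
0\to\omega_\pi(1)\to J\to\OO(1)\to0,
\]
of which each linear form $\ell$ defines a section $j\ell$. We use the following
sections.
\begin{center}
\begin{tabular}{llll}
condition & section & bundle & Euler class\\ \hline
point $\ell\cap\ell'$ & $(\ell,\ell')$ & $\OO(1)\oplus\OO(1)$ & $h^2$\\
line $\ell$ & $j\ell$ & $J$ & $h^2+h\omega$\\
flag $(\ell\cap\ell',\ell)$ & $(j\ell,\ell')$ & $J\oplus\OO(1)$ & $h^2\omega$
\end{tabular}
\end{center}
A map \emph{satisfies} a condition if the section has a zero on its source.
\end{para}

\begin{para}{Shadows.}
Let $f\colon C\to\P^2$ be a point of $M$, and let $f_i\colon C_i\to\P^2$,
$1\le i\le m$, be the normalizations of its non-contracted components. A
\emph{special locus} is a connected component of the union of all nodes and all
contracted components. The \emph{shadow} of $f$ consists of the maps $f_i$ and
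the image points of the special loci.

The flags satisfied by $f$ are the tangent flags of the $f_i$, together with all
flags at the image of a special locus or of a ramification point of some $f_i$.
They form a curve in $\F$, whose two projections are the points and the lines
satisfied by $f$. Thus \emph{the conditions of each kind satisfied by $f$ form a
set of dimension at most $1$, which depends only on the shadow.}

Let $Z\subset M$ be an integral closed substack. Choose an irreducible variety
$Z'$, \'etale over $Z$, on which the topological type is constant and the
components and special loci are labelled. The shadow is then a morphism from
$Z'$ to the product of the $\M_{g_i,0}(d_i)$ with a power of $\P^2$. The
dimension of its image is called the \emph{number of parameters} of the shadow.
\end{para}

\subsection{Vanishing and counting}

\begin{prop}\label{count}
Let $Z\subset M$ be an integral closed substack of dimension $n$.
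\begin{itemize}
\item[(i)] If $\Gamma(Z)\neq0$, then the shadow has $n$ parameters.
\item[(ii)] Suppose the general map in $Z$ is an immersion of a smooth curve,
birational onto its image. For $a+b+2c=n$, the number of maps in $Z$ satisfying
$a$ points, $b$ lines and $c$ flags in general position is
$\int_Z\cI^a\cT^b\cF^c$, and they are all such immersions.
\end{itemize}
\end{prop}

\begin{proof}
Let $a+b+2c=n$ and $k=a+b+c$. The tuples of conditions form a variety
$X=(\P^2)^a\times(\Pd)^b\times\F^c$ of dimension $n+k$, and those satisfied by a
given map have dimension at most $k$. So the incidence correspondence in
$Z\times X$ has dimension at most $\dim X$, and its part over a proper closed
subset of $Z$ has dimension less than $\dim X$. Hence a general tuple is
satisfied by finitely many maps of $Z$, all in any prescribed dense open subset.
The tuple also defines a section of a bundle of rank $n+k$ on the fibre power
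$C^k$ over $Z$. Its zeros lie over these maps, and the Euler class has degree
$\int_Z\cI^a\cT^b\cF^c$.

(i) If this degree is not zero, the section has a zero. The maps in $Z'$
satisfying the tuple then form a non-empty finite set, which is a union of
fibres of the shadow morphism. So that morphism is generically finite.

(ii) Restrict to a smooth dense open set of birational immersions. There the
zero scheme is a fibre of the morphism $C^k\to X$ sending each mark to its image
point, tangent line, or tangent flag. This is a morphism of smooth spaces of the
same dimension, so its general fibre is finite and reduced. It remains to see
that the marks of a solution are determined by the map. For $d\geq2$, both the
map and its Gauss map are generically injective, the latter by biduality. So the
locus where a mark shares its image or its tangent line with another point of
the curve has dimension less than $n+k$, and misses the general fibre. For $d=1$
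the map is injective, and if $b>0$ the general fibre is empty because the Gauss
map is constant.
\end{proof}

\section{Plane curves of genus $0$, $1$, $2$}

\subsection{Notation and main result}

From now on $g\le2$. Put $z=\frac12v^2+w$ and
\[
K_{d,r}=e^{ds}\left(\frac{v^r}{r!}\Big(\frac{d^2u^2}{2}+dw\Big)
+\frac{v^{r-1}}{(r-1)!}\,duz+\frac{v^{r-2}}{(r-2)!}\,\frac{z^2}{2}\right).
\]
We shall see in \ref{covers} that $E=\frac12K_{2,4}$ and $H=\frac12K_{2,6}$ are
the potentials of the double covers of a line of genus $1$ and $2$. Subscripts
$s,u,v,w$ denote partial derivatives.

\begin{thm}\label{main}
The virtual and the enumerative potentials satisfy
\begin{align*}
\tilde G^{(0)}&=G^{(0)},\\
\tilde G^{(1)}&=G^{(1)}-\tfrac1{24}PG^{(0)}+E,\\
\tilde G^{(2)}&=G^{(2)}-\tfrac1{24}PG^{(1)}
+\tfrac12\big(\tfrac1{24}P\big)^2G^{(0)}
+H_s\cdot LG^{(0)}+H_u\cdot PG^{(0)}+Q_2+Q_3,
\end{align*}
where $Q_2$ and $Q_3$ are concentrated in degrees $2$ and $3$. Explicitly,
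\[
Q_2=\tfrac12(3H_u-H_v)-\tfrac1{24}PE,\qquad Q_3=364\,K_{3,8}.
\]
\end{thm}

The values of $Q_2$ and $Q_3$ are not computed in \cite{GKP}. The theorem as
stated there is proved in the next three subsections. The last subsection only
evaluates $Q_2$.

\begin{rem}
The polynomials displayed for $E$ and $H$ in the arXiv text of \cite{GKP} lack
the monomials $e^{2s}v^4w/4!$ and $e^{2s}v^6w/6!$, and otherwise agree with
ours. These monomials count double covers of the line of the given flag.

As an independent check, the genus $1$ recursion \cite[2.3.1]{GKP} reads
\[
\tilde G^{(1)}_w=LG^{(0)}_u\cdot\big(\tilde G^{(1)}_s-\tfrac18\big)
+PG^{(0)}_u\cdot\tilde G^{(1)}_u
+\tfrac1{24}\big(LG^{(0)}_{us}+PG^{(0)}_{uu}\big).
\]
With the classical numbers for lines and conics it gives
$\tilde N^{(1)}_2(0,4,1)=-\frac92-4+3+\frac{20}3=\frac76$. The term
$-\frac1{24}PG^{(0)}$ contributes $-\frac{17}6$. So $E$ must contribute $4$, as
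ours does. Without the extra monomial it would contribute $3$.
\end{rem}

\subsection{Maps with smooth source}

Let $V_{g,d}\subset M$ be the reduced closure of the locus of maps with smooth
source. It is empty for $g>0$, $d=1$, and that case is ignored below.

\begin{lemma}\label{smooth}
The stack $V_{g,d}$ is irreducible, and $\dim V_{2,2}=8$. For $(g,d)\ne(2,2)$
the dimension is $3d+g-1$, and $H^1(f^*T_{\P^2})=0$ whenever the source is
smooth. For $(g,d)=(1,2),(2,2),(2,3)$ the general map is a simply branched cover
of a line. In all other cases it is a birational immersion.
\end{lemma}

\begin{proof}
In the three listed cases, a line bundle of degree $d$ has at most two
independent sections, so the image is a line. The simply branched covers of
lines form a family of dimension $2g+2d$. For $(2,2)$ these are all the maps
with smooth source, and they are parametrized by a line with six points on it.

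For $(g,d)\neq(2,2)$ we have $d>2g-2$, so line bundles of degree $d$ have no
$H^1$. The Euler sequence gives $H^1(f^*T_{\P^2})=0$. A map is a line bundle
with three sections, so the maps form an open subset of a projective bundle over
the universal Picard stack, irreducible of dimension $3d+g-1$. For $(1,2)$ and
$(2,3)$ this equals $2g+2d$. In the remaining cases $g\le\binom{d-1}2$, so
irreducible nodal curves of degree $d$ and genus $g$ exist (Severi; see
\cite[\S4.7]{S}). Being a birational immersion is an open condition.
\end{proof}

By Proposition~\ref{count}(ii), $\Gamma(V_{g,d})$ is the degree $d$ part of
$G^{(g)}$, except in the three listed cases, where that part is zero.

\begin{para}{Covers of a line.}\label{covers}
For the universal line $\F\to\Pd$ we have $\omega=\eta-2h$, $\pi_*h=1$ and
$\pi_*h^2=\eta$. Hence its class $\Phi$ is $s+u\eta+w\eta^2$, and
$\pi_*e^y=v+z\eta$.

In each of the three cases put $r=2g+2d-2$, and let $\F^r$ be the fibre power
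over $\Pd$. Let $S\subset V_{g,d}\times\F^r$ be the closure of the locus of
simply branched covers with ordered branch points. Its degree over $V_{g,d}$ is
$r!$. Its degree over $\F^r$ is the Hurwitz number $\mu$, which is $\frac12$ for
double covers and $(3^7-3)/3!=364$ for $(2,3)$. Lemma~\ref{add}(ii), applied on
each component of $S$, gives
\[
\Gamma(V_{g,d})=\frac{\mu}{r!}\int_{\Pd}e^{d(s+u\eta+w\eta^2)}(v+z\eta)^r
=\mu K_{d,r}.
\]
The three potentials are thus $E$, $H$ and $Q_3$. In summary,
\begin{equation}\label{sums}
\begin{gathered}
\sum_d\Gamma(V_{0,d})=G^{(0)},\qquad \sum_d\Gamma(V_{1,d})=G^{(1)}+E,\\
\sum_{d\ne2}\Gamma(V_{2,d})=G^{(2)}+Q_3 .
\end{gathered}
\end{equation}
\end{para}

\subsection{The contributing loci}

Until \S\ref{Sec:22}, assume $(g,d)\ne(2,2)$.

\begin{para}{Elliptic tails.}
For $0\le t\le g$, let $A_t\subset\M_{g-t,t}(d)$ be the closure of the locus of
maps with smooth source. It maps birationally to the $t$th fibre power of the
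universal curve over $V_{g-t,d}$, so it has dimension $n$. Attaching contracted
tails at the marks gives a morphism
\[
A_t\times(\M_{1,1})^t\to M .
\]
Let $Z_t$ be the push-forward of $[A_t]$ obtained by using one fixed elliptic
curve for all the tails. A contracted elliptic curve has $\Phi=0$. So by
Lemma~\ref{add} and (\ref{LP}),
\begin{equation}\label{tails}
\Gamma(Z_t)=\int_{V_{g-t,d}}e^\Phi\,(\pi_*e^{2y})^t=P^t\,\Gamma(V_{g-t,d}).
\end{equation}
\end{para}

\begin{para}{A double cover joined to a rational curve.}
For $g=2$ and $d\ge3$, let $C'$ and $C''$ be the universal curves over $V_{2,2}$
and $V_{0,d-2}$, regarded as stacks of one-pointed maps. Put
$B=C'\times_{\P^2}C''$, and let $Z_B$ be the push-forward of $[B]$ under the
gluing morphism $B\to M$. For other $(g,d)$, let $B$ be empty.

By homogeneity, $C'$ and $C''$ are locally trivial fibrations over $\P^2$. So
$B$ is reduced of pure dimension $n$, and its class in $C'\times C''$ is the
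pull-back $h'^2+h'h''+h''^2$ of the diagonal. Since the stabilizer of a point is
connected and transitive on tangent directions, the two branches are transverse
on a dense open subset of $B$. By Lemma~\ref{add}, (\ref{LP}) and $\pi_*1=0$,
\begin{equation}\label{join}
\begin{aligned}
\Gamma(Z_B)&=\int_{C'\times C''}(h'h''+h'^2)\,e^{\Phi'+\Phi''+2y''}\\
&=H_s\cdot L\,\Gamma(V_{0,d-2})+H_u\cdot P\,\Gamma(V_{0,d-2}).
\end{aligned}
\end{equation}
\end{para}

\begin{para}{The locus $U$.}
Choose a dense open $A_t^\circ\subset A_t$, invariant under permuting the marks,
on which the source is smooth and the map is immersive at the marks. Shrink it
until the normal lines $\cN_1,\dots,\cN_t$ at the marks satisfy
$c_1(\cN_j)\cap[A_t^\circ]=0$. Choose a smooth dense open $B^\circ\subset B$ on
which both sources are smooth and the branches are transverse. Let $U_t$ and
$U_B$ be the images in $M$ of $A_t^\circ\times(\M_{1,1})^t$ and $B^\circ$. They
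are disjoint. Let $U$ be their union.
\end{para}

\begin{prop}\label{geo}
Every integral closed substack $Z\subset M$ of dimension $n$ with
$\Gamma(Z)\ne0$ meets $U$.
\end{prop}

\begin{proof}
Let $f$ be general in $Z$, with $f_i\in V_i=V_{g_i,d_i}$ for $1\le i\le m$. Give
a special locus the weight $\delta=\gamma+\nu-1$, where $\gamma$ is its
arithmetic genus (zero for a point) and $\nu$ is the number of points of
$\coprod C_i$ on it. By stability $\delta\ge1$, with equality only for a node or
an elliptic tail. Since $g=\sum g_i+\sum\delta-m+1$, Lemma~\ref{smooth} gives
\begin{equation}\label{bound}
\sum\dim V_i+\sum\delta=n+\varepsilon,
\end{equation}
where $\varepsilon=1$ if some $V_i$ is $V_{2,2}$, and $\varepsilon=0$ otherwise.
Once the $f_i$ are fixed, each special locus adds at most one parameter to the
shadow. So the left side of (\ref{bound}) bounds the number of parameters. By
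Proposition~\ref{count}(i), it exceeds that number by exactly $\varepsilon\le1$.

The translates of a plane curve form a family of dimension at least $2$, so two
$f_i$ with the same image would cost two parameters. The images are therefore
distinct, and a special locus joining different $C_i$ adds no parameter. As $C$
is connected, such loci have total weight at least $m-1$. Hence
$m-1\le\varepsilon$.

If $\varepsilon=1$, then $m=2$ because $(g,d)\neq(2,2)$. The genus formula shows
that the second component is rational and that the only special locus is one
node. So $Z$ lies in the image of $B$, and it meets $U_B$ since
$\dim(B\setminus B^\circ)<n$.

If $\varepsilon=0$, then $m=1$ and the bound is attained. So $f_1$ is general in
$V_1$, all weights are $1$, and the special loci move independently along the
image. If $f_1$ is birational, a node cannot move, so all special loci are
elliptic tails. If it is not, then $(g_1,d)$ is $(1,2)$ or $(2,3)$, so $g_1=g$
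and there are no special loci. In both cases $f\in U_{g-g_1}$.
\end{proof}

\subsection{The virtual class}

\begin{prop}\label{obs}
The loci $U_t$ and $U_B$ are open in $M$, and on $U$ we have
\[
[M]\vir=\sum_{t=0}^g\frac1{t!}\Big(-\frac1{24}\Big)^tZ_t+Z_B .
\]
\end{prop}

\begin{proof}
By \ref{setup}(b) and Serre duality, $\Ob_f^\vee$ consists of the sections
$\alpha$ of $f^*\Omega_{\P^2}\otimes\omega_C$ whose image in
$\Omega_C\otimes\omega_C$ is zero. Suppose that near a node $\xi\zeta=0$, the
section $\alpha$ vanishes on the $\xi$-branch and equals
$\theta(\zeta)\otimes d\zeta$ on the $\zeta$-branch, where the covector $\theta$
annihilates $\partial_\zeta f$. Then its image is
\begin{equation}\label{local}
\langle\theta(0),\partial_\xi f(0)\rangle\;
\zeta\,d\xi\otimes\frac{d\zeta}{\zeta},
\end{equation}
and $\zeta\,d\xi$ is a non-zero torsion section of $\Omega_C$.

Let $f\in U_B$. On the rational component, $f^*\Omega_{\P^2}\otimes\omega_C$
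embeds in a sum of negative line bundles, so $\alpha$ vanishes there. On the
double cover $C_1$ of the line $\ell$ it is therefore a section of
$f^*\Omega_{\P^2}\otimes\omega_{C_1}$. This bundle is an extension of a line
bundle of degree $-2$ by $f^*\cN_\ell^\vee\otimes\omega_{C_1}\cong\OO$. So if
$\alpha\neq0$, then $\theta$ is conormal to $\ell$ and nowhere zero, and
(\ref{local}) is not zero by transversality. Thus $\Ob_f=0$.

Let $f\in U_t$. On a tail $f^*\Omega_{\P^2}$ is trivial, so by the residue
theorem $\alpha$ has no pole at the node. Its restriction to the non-contracted
component $C_1$ then lies in $H^0(f^*\Omega_{\P^2}\otimes\omega_{C_1})$, which
is zero by Lemma~\ref{smooth}. Thus $\alpha$ is a constant covector times a
regular differential on each tail, and by (\ref{local}) its image vanishes
exactly when these covectors are conormal to $C_1$. Hence, canonically,
\[
\Ob_f=\bigoplus_{j=1}^t\mathbb E_j^\vee\otimes\cN_j .
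\]

The tangent spaces of $M$ along $U_B$ and $U_t$ therefore have dimensions $n$
and $n+t$. These are the dimensions of the smooth stacks $B^\circ$ and
$A_t^\circ\times(\M_{1,1})^t$, which are unramified over $M$. It follows that
$M$ is smooth along $U$ and that the gluing morphisms are \'etale. Their images
are open, and their degrees onto these images are $1$ and $t!$. Finally, by
\ref{setup}(c) and the choice of $A_t^\circ$, the virtual class pulls back to
$[B^\circ]$ and to $\prod_j(-c_1(\mathbb E_j))$. By \ref{setup}(d), the latter
is $(-\frac1{24})^t$ times the class of $A_t^\circ$ with fixed tails.
\end{proof}

\begin{para}{Proof of Theorem~\ref{main}.}\label{end}
By excision, the difference of the two sides in Proposition~\ref{obs} is
represented by an $n$-cycle on $M\setminus U$. Its potential is zero by
Proposition~\ref{geo}. So by Lemma~\ref{virt} and (\ref{tails}), the degree $d$
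part of $\tilde G^{(g)}$ is
\[
\sum_{t=0}^g\frac1{t!}\Big(-\frac P{24}\Big)^t\,\Gamma(V_{g-t,d})+\Gamma(Z_B).
\]
Sum over $d$ and substitute (\ref{sums}) and (\ref{join}). This gives the three
formulas, with $Q_2$ standing for the remainder in the omitted case
$(g,d)=(2,2)$. \hfill$\Box$
\end{para}

\subsection{The value of $Q_2$}\label{Sec:22}

Let $(g,d)=(2,2)$. Keep $U_1$ and $U_2$, and let $U_0$ be the open substack of
all maps with irreducible source. The proof of Proposition~\ref{geo} now allows
two more outcomes: a smooth source, or an elliptic double cover with two points
identified. Both lie in $U_0$, so that proposition still holds. The computation
on $U_1$ and $U_2$ is unchanged.

For $f\in U_0$, Riemann--Roch gives $f^*\OO(1)\cong\omega_C$. So $f$ is a double
cover of a line $\ell$, and deforming its branch divisor shows $f\in V_{2,2}$.
As in the proof of Proposition~\ref{obs}, every $\alpha$ lies in the
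one-dimensional space $H^0(f^*\cN_\ell^\vee\otimes\omega_C)$. This time its
image is zero, because $f$ factors through $\ell$. Hence $U_0$ is smooth of
dimension $8$, and $\pi^*c_1(\Ob)=h+\eta-\omega$. Multiplying by $h$, pushing
forward, and using $\cI=2\eta$, we find $2c_1(\Ob)=3\cI-\cT$.

The argument of \ref{end} therefore applies with
$Z_0=\frac12(3\cI-\cT)\cap[V_{2,2}]$, whose potential is $\frac12(3H_u-H_v)$.
The term $t=1$ is $-\frac1{24}PE$, and the term $t=2$ is the degree $2$ part of
$\frac12(\frac1{24}P)^2G^{(0)}$. This gives the stated value of $Q_2$.
\hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{B} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry},
Invent. Math. 127 (1997), 601--617.
\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone},
Invent. Math. 128 (1997), 45--88.
\bibitem{BM} K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and
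Gromov--Witten invariants}, Duke Math. J. 85 (1996), 1--60.
\bibitem{DH} S.~Diaz and J.~Harris, \emph{Geometry of the Severi variety},
Trans. Amer. Math. Soc. 309 (1988), 1--34.
\bibitem{FP} B.~Fantechi and R.~Pandharipande, \emph{Stable maps and branch
divisors}, arXiv:math/9905104.
\bibitem{GKP} T.~Graber, J.~Kock and R.~Pandharipande, \emph{Descendant
invariants and characteristic numbers}, Amer. J. Math. 124 (2002), 611--647.
All references are to the text of arXiv:math/0102017.
\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual
classes}, Invent. Math. 135 (1999), 487--518.
\bibitem{KK} A.~Kabanov and T.~Kimura, \emph{A change of coordinates on the
large phase space of quantum cohomology}, arXiv:math/9907096.
\bibitem{Kock} J.~Kock, \emph{Tangency quantum cohomology}, Compositio Math. 140
(2004), 165--178.
\bibitem{P} R.~Pandharipande, \emph{Hodge integrals and degenerate
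contributions}, arXiv:math/9811140.
\bibitem{S} E.~Sernesi, \emph{Deformations of algebraic schemes}, Springer,
2006.
\bibitem{V1} R.~Vakil, \emph{Enumerative geometry of plane curves of low genus},
arXiv:math/9803007.
\bibitem{V2} R.~Vakil, \emph{The characteristic numbers of quartic plane
curves}, arXiv:math/9812018.
\end{thebibliography}

\end{document}
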